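\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}

\title{A short proof that algebraic Hodge generic points are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
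\maketitle

\begin{abstract}
Baldi, Binyamini and Urbanik proved that the base of any quasi-projective family over a number field contains an analytically dense set of algebraic Hodge generic points. We give a short proof, which covers the mixed case and produces points of bounded degree.

The main step shows that, for a density one set of integers $t$, every rational linear relation among the values at $1/t$ of given complex combinations of $G$-functions comes from a relation among the functions. It follows from the classical linear independence theorem for $G$-functions by counting dimensions of $\Q$-vector spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a new proof of the main theorem of Baldi, Binyamini and Urbanik \cite{BBU}, recalled below as Theorem \ref{main}. We derive it from a specialization theorem for linear relations among $G$-functions, Theorem \ref{lifting}, and a linear test for Hodge genericity, Lemma \ref{criterion}. No result of \cite{BBU} is used.

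\subsection{Algebraic Hodge generic points}

Let $f:X\to S$ be a quasi-projective family over a number field $K\subset\Qbar\subset\C$, and let $j\geq 0$. Over a smooth dense Zariski open subset of $S$, the sheaf $\V=R^jf_*\Q$ is a graded-polarizable variation of mixed Hodge structures. As in \cite{BBU}, we replace $S$ by this subset, which does not affect density. A point of $S(\C)$ is \emph{Hodge generic} when the Mumford--Tate group of its fibre equals the generic one (see \S\ref{MT}).

\begin{thm}[Baldi--Binyamini--Urbanik]\label{main}
The points of $S(\Qbar)$ that are Hodge generic for $\V$ are dense in $S(\C)$ for the analytic topology. Moreover, there is an integer $d$ such that those of degree at most $d$ over $K$ are already dense.
\end{thm}

This is \cite[Thm.~1.3]{BBU}, together with the degree bound of \cite[Thm.~6.4]{BBU}.

\subsection{Strategy: counting dimensions of spaces of values}

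A Hodge class gives $\Q$-linear relations among periods. Suppose that the base is a rational curve with coordinate $x$, and that $x=\infty$ is an ordinary point. The periods are then $\C(x)$-linear combinations of $G$-functions $g_1,\dots,g_m\in\Q[[1/x]]$, whose values at a large integer $t$ are known to be independent over $\Q$. The obstacle is that the constants in these combinations involve the periods of the fibre at $\infty$, which are in general transcendental.

All we use about these constants is that they span a $\Q$-vector space $\Omega$ of finite dimension $r$. Suppose that the $g_i(t)$ satisfy a linear relation with coefficients in $\Omega$ at each of $N$ integers $t_1,\dots,t_N$. We show that the $m^N$ products $g_{i_1}(t_1)\cdots g_{i_N}(t_N)$ then span a $\Q$-vector space of dimension at most
\[
(N+1)^r(m-1)^N .
\]
For large $N$ this is less than $m^N$. But for suitably spaced large $t_k$ the products are themselves values of independent $G$-functions, so they are independent over $\Q$. Relations over $\Omega$ are therefore rare.

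Hodge genericity concerns infinitely many tensor constructions, whereas this argument handles one at a time. It turns out that the exterior algebra of $\End(\V)$ is enough, because it detects the Lie algebra of the Mumford--Tate group.

\subsection{Related work}

Before \cite{BBU}, generic algebraic points were usually found by applying Hilbert's irreducibility theorem to $\ell$-adic representations. Terasoma \cite{Ter} did this for algebraic cycles and Andr\'e \cite[Thm.~5.2]{And96} for motivated cycles. For Hodge classes this route needs a hypothesis such as the absolute Hodge conjecture; see Voisin \cite{Voi}. The use of $G$-functions to study special fibres goes back to Andr\'e \cite{And89}.

The closest work is \cite{BBU} itself. From it we take the plan of comparing $G$-functions at several translates of one integer, the choice of translates with disjoint singularities \cite[Lem.~4.3]{BBU}, and the reduction to a line. The use of several related points appears earlier in the work of D\`ebes and Zannier \cite{DZ} on Hilbert-type specialization for $G$-functions. Theorem \ref{lifting} is a result of their type in which transcendental constants are allowed. Its formulation imitates Beukers' theorem on $E$-functions \cite{Beu}, and the count is an instance of the tensor power trick.

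Our proof differs from that of \cite{BBU} in three places.
\begin{itemize}
\item In \cite[\S4]{BBU} the constants are removed by elimination on a product of period torsors. This requires control of irreducible components, codimensions and degrees. The dimension count above replaces all of it.
\item In \cite[\S5.3]{BBU} the degrees of exceptional relations are bounded by placing all mixed Mumford--Tate groups and their domains in finitely many algebraic families. Lemma \ref{criterion} replaces this step and needs no period domains.
\item The Diophantine input of \cite{BBU} is the Bombieri--Andr\'e height bound for polynomial relations over number fields. We need only the qualitative statement for linear relations over $\Q$ at integer points.
\end{itemize}
We do not recover the explicit progression lengths of \cite[Thm.~4.2(2),(3)]{BBU}, and we do not revisit the effective and motivic applications of that paper.

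\subsection{Plan of the paper}

Section \ref{sec:G} states the three classical theorems on $G$-functions that we use, and Section \ref{sec:lift} proves Theorem \ref{lifting}. Section \ref{sec:hodge} contains the Hodge theory, and Section \ref{sec:proof} completes the proof of Theorem \ref{main}. Appendix \ref{app}, which that proof does not need, extends the count to singular points and recovers the density one statement for integer points.

\section{$G$-functions and linear independence}\label{sec:G}

\subsection{$G$-functions at infinity}

A \emph{$G$-function} is a series $\sum a_nz^n\in\Qbar[[z]]$ with two properties. It solves a non-zero linear differential equation over $\Qbar(z)$. And, for some $c>0$, all conjugates of $a_n$ and a common denominator of $a_0,\dots,a_n$ are at most $c^{n+1}$ in absolute value. We put $x=1/z$ and regard such series as functions of $x$ near $\infty$. Thus $g(t)$ denotes the value at $x=t$, that is, at $z=1/t$.

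Let $\cG$ be the $\Q$-algebra of $G$-functions with rational coefficients, and let $\cG_\C$ be its $\C$-linear span. We use three elementary facts.
\begin{itemize}
\item $\cG$ is stable under $d/dx=-z^2d/dz$. It is also stable under $x\mapsto x+a$ for $a\in\Z$, which is the substitution $z\mapsto z/(1+az)$.
\item Elements of $\cG$ that are linearly independent over $\Q(x)$ remain so over $\C(x)$. Indeed, a relation with polynomial coefficients is a solution of a system of linear equations over $\Q$.
\item Every $G$-function lies in $\cG_\C$. Indeed, its coefficients lie in a number field, and its components in a $\Q$-basis of that field are linear combinations of its conjugates.
\end{itemize}

\begin{thm}[Galochkin, Bombieri, Chudnovsky]\label{indep}
If $g_1,\dots,g_m\in\cG$ are linearly independent over $\Q(x)$, then $g_1(t),\dots,g_m(t)$ are linearly independent over $\Q$ for every sufficiently large integer $t$.
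\end{thm}

See \cite{Gal}, \cite{Bom} and \cite[Thms.~I, II]{CC}. The statement is recorded in this form in \cite[Thm.~15.1.3]{CDT}.

\begin{thm}[Chudnovsky, Katz; see {\cite[\S3]{And00}}]\label{fuchs}
The minimal differential equation of a $G$-function has only regular singularities on $\mathbb{P}^1$. In particular, all analytic continuations of a $G$-function have moderate growth.
\end{thm}

\subsection{Connections of geometric origin, after Andr\'e}

Let $S$ be a smooth variety over $\Qbar$. Call a vector bundle with connection on $S$ \emph{geometric} if it is an iterated extension of subquotients of Gauss--Manin connections of smooth projective morphisms to $S$, everything being defined over $\Qbar$. This class is stable under subquotients, direct sums, duals, tensor products, pullbacks and finite \'etale pushforwards.

\begin{thm}[Andr\'e {\cite[Ch.~V, Appendix]{And89}}]\label{andre}
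Let $\mathcal{E}$ be a geometric connection on a Zariski open neighbourhood of $z=0$ in $\mathbb{A}^1$. If $\lambda$ is an algebraic section of $\mathcal{E}^\vee$ and $v$ is a flat analytic section of $\mathcal{E}$ near $z=0$, then $\lambda(v)\in\cG_\C$.
\end{thm}

Andr\'e's theorem gives that $\lambda(v)$ is a $G$-function when the initial value of $v$ is defined over $\Qbar$. The form above follows by linearity.

\section{Main result on $G$-functions}\label{sec:lift}

\subsection{Statement of the theorem}

\begin{thm}\label{lifting}
Let $\phi_1,\dots,\phi_n\in\cG_\C$. For all $t$ in a subset of $\N$ of natural density one, the following holds. Whenever $\sum_j c_j\phi_j(t)=0$ with $c_j\in\Q$, there are polynomials $P_j\in\Q[x]$ such that
\[
P_j(t)=c_j \quad\text{for all } j,\qquad\text{and}\qquad \sum_j P_j\phi_j=0\quad\text{identically}.
\]
\end{thm}

\begin{rem}
Infinitely many exceptions can occur. The functions $\sqrt2$ and $\sqrt{1+1/x}$ are independent over $\Q(x)$, but their values at $t$ are dependent over $\Q$ whenever $2t(t+1)$ is a square.
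\end{rem}

\subsection{A monodromy lemma}

\begin{lem}\label{shift}
Let $g_1,\dots,g_m\in\cG$ be linearly independent over $\Q(x)$. Suppose that the column vector $g=(g_i)$ satisfies $dg/dx=Ag$ for a matrix $A$ over $\Q(x)$. Then there is an integer $D\geq1$ such that, for every $N$ and all distinct $a_1,\dots,a_N\in D\Z$, the $m^N$ functions
\begin{equation}\label{products}
g_{i_1}(x+a_1)\cdots g_{i_N}(x+a_N),\qquad 1\leq i_1,\dots,i_N\leq m,
\end{equation}
are linearly independent over $\C(x)$.
\end{lem}

\begin{proof}
Let $\Sigma\subset\C$ be the set of poles of $A$, and take a large real number as base point. A \emph{branch} of $g$ is its continuation along a loop in $\C\setminus\Sigma$.

We first show that the branches span all solutions of $dy/dx=Ay$. Let $y_1,\dots,y_\mu$ be a basis of their span. Each loop multiplies all maximal minors of the matrix $(y_1|\cdots|y_\mu)$ by one constant. By Theorem \ref{fuchs}, near each point of $\Sigma\cup\{\infty\}$ these minors are therefore meromorphic functions times a common power of the local coordinate. Hence their ratios are rational functions, and the span of $y_1(x),\dots,y_\mu(x)$ is cut out by $m-\mu$ independent linear forms over $\C(x)$. These forms kill $g$, whose entries are independent over $\C(x)$. So $\mu=m$.

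Now let $D$ exceed the diameter of $\Sigma$. The sets $\Sigma_k=\Sigma-a_k$ are pairwise disjoint, so the map
\[
\pi_1\Big(\C\setminus\bigcup_k\Sigma_k\Big)\longrightarrow\prod_k\pi_1(\C\setminus\Sigma_k)
\]
is surjective: simple loops around the points of $\Sigma_k$ generate the $k$-th factor and are trivial in the others. Suppose that a linear form $R$ over $\C(x)$ kills $g(x+a_1)\otimes\cdots\otimes g(x+a_N)$. By analytic continuation it still does so when the $N$ factors are replaced, independently, by arbitrary branches. At a general $x$ the resulting tensors span $(\C^m)^{\otimes N}$. Hence $R=0$.
\end{proof}

\subsection{Proof of Theorem \ref{lifting}}\label{count}

We may assume that the $\phi_j$ are not all zero. Choose $\omega_1,\dots,\omega_r\in\C$, linearly independent over $\Q$, such that every $\phi_j$ lies in $\sum_l\omega_l\cG$. Let $\Omega$ be their $\Q$-span. The finitely many elements of $\cG$ that occur, together with all their derivatives, span a finite-dimensional $\Q(x)$-vector space. Choose a basis $g_1,\dots,g_m\in\cG$ of it. Then
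\begin{equation}\label{expand}
\phi_j=\sum_{l,i}B_{j,(l,i)}\,\omega_l\,g_i
\end{equation}
for an $n\times rm$ matrix $B$ over $\Q(x)$. Lemma \ref{shift} applies to the $g_i$ and gives an integer $D$. Fix $N$ so large that
\begin{equation}\label{chooseN}
(N+1)^r(m-1)^N<m^N .
\end{equation}

We consider only integers $t$ at which the $g_i$ converge. Call $t$ \emph{bad} if the $rm$ numbers $\omega_lg_i(t)$ are linearly dependent over $\Q$. Let $L_t\subset\C$ be the $\Q$-span of $g_1(t),\dots,g_m(t)$. A product of $\Q$-subspaces of $\C$ will mean the span of the products of their elements.

\paragraph{Bad integers give small products.}
If $t$ is bad, then $\sum_iu_ig_i(t)=0$ with all $u_i\in\Omega$ and some $u_{i_0}\neq0$. Put $w_t=u_{i_0}$, and let $L'_t$ be the span of the $m-1$ numbers $g_i(t)$ with $i\neq i_0$. Then $w_tL_t\subset\Omega L'_t$. So if $t_1,\dots,t_N$ are all bad,
\[
w_{t_1}\cdots w_{t_N}\,L_{t_1}\cdots L_{t_N}\ \subset\ \Omega^N L'_{t_1}\cdots L'_{t_N}.
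\]
The space $\Omega^N$ is spanned by the monomials of degree $N$ in $\omega_1,\dots,\omega_r$, and there are at most $(N+1)^r$ of these. Multiplication by a non-zero number preserves dimension, so
\begin{equation}\label{upper}
\dim_\Q L_{t_1}\cdots L_{t_N}\leq (N+1)^r(m-1)^N .
\end{equation}

\paragraph{Bad integers have density zero.}
Let $a_1,\dots,a_N\in D\Z$ be distinct. The functions \eqref{products} lie in $\cG$, so Lemma \ref{shift} and Theorem \ref{indep} give
\begin{equation}\label{lower}
\dim_\Q L_{t+a_1}\cdots L_{t+a_N}=m^N\qquad\text{for all large } t .
\end{equation}
By \eqref{chooseN} and \eqref{upper}, for large $t$ the integers $t+a_1,\dots,t+a_N$ are not all bad. Fix $\nu\geq N$ and apply this to each $N$-element subset of $\{D,2D,\dots,\nu D\}$. We find that, for all large $t$, fewer than $N$ of the integers $t+D,\dots,t+\nu D$ are bad. Any block of $\nu D$ consecutive integers splits into $D$ such progressions, so the bad integers have upper density at most $N/\nu$. Since $\nu$ is arbitrary, their density is zero.

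\paragraph{Lifting relations.}
Choose a basis of the left kernel of $B$ consisting of vectors in $\Q[x]^n$. For all but finitely many $t$, the matrix $B(t)$ is defined, it has the same rank as $B$, and this basis specializes to a basis of its left kernel. Take such a $t$ which is not bad, and suppose that $\sum_jc_j\phi_j(t)=0$ with $c=(c_j)\in\Q^n$. By \eqref{expand} we have $cB(t)=0$. Thus $c=P(t)$ for some $P\in\Q[x]^n$ with $PB=0$, and \eqref{expand} gives $\sum_jP_j\phi_j=0$. \qed

\section{Hodge-theoretic recollections}\label{sec:hodge}

\subsection{Variations and Mumford--Tate groups}\label{MT}

Let $S$ be a smooth connected complex variety. A \emph{variation} $\V$ on $S$ will mean an admissible graded-polarizable variation of mixed $\Q$-Hodge structures whose monodromy preserves a lattice. On the universal cover $\widetilde S$ we identify all fibres with one $\Q$-vector space $V$. It carries a constant weight filtration $W_\bullet$, and a Hodge filtration $F^\bullet_u$ for each $u\in\widetilde S$. We use the same symbols on tensor constructions of $V$.

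Deligne's bigrading $V_\C=\bigoplus I^{p,q}_u$ splits both filtrations and is compatible with tensor constructions \cite[\S3.1]{PS}. It depends continuously on $u$ \cite{Pea}. A rational vector lies in $I_u^{p,p}$ if and only if it lies in $W_{2p}\cap F_u^p$, and $I_u^{p,q}$ contains no non-zero rational vector if $p\neq q$.

Let $h_u:(\C^\times)^2\to\GL(V_\C)$ be the action in which $(\alpha,\beta)$ multiplies $I_u^{p,q}$ by $\alpha^p\beta^q$. The \emph{Mumford--Tate group} $\bG_u$ is the smallest algebraic $\Q$-subgroup of $\GL(V)$ whose complex points contain the image of $h_u$. It is connected. There is a group $\bG$ that contains every $\bG_u$ and equals $\bG_u$ for very general $u$ \cite[Lem.~4]{And92}. A point of $S$ is \emph{Hodge generic} if $\bG_u=\bG$ at its lifts $u$.

We also need the \emph{theorem of the fixed part}, in this form: a monodromy invariant rational vector that lies in $F^p_u$ for one $u$ lies in $F^p_u$ for all $u$. See \cite[Prop.~4.19]{SZ} for curves; the general case follows by joining points by curves.

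\subsection{A linear test for Hodge genericity}

The next lemma combines two standard devices: Chevalley's passage from a subspace to its top exterior power, and the rigidity of representations of a torus.

\begin{lem}\label{criterion}
Let $\V$ be a variation on $S$, let $\T=\bigoplus_k\bigwedge^k\End(\V)$, and let $s\in S(\C)$. Suppose that, for every $p$, the space $\T_s\cap F^p_s$ of rational vectors in $F^p_s$ is stable under $\pi_1(S,s)$. Then $s$ is Hodge generic for $\V$.
\end{lem}

\begin{proof}
Lift $s$ to $\widetilde S$ and put $T=\T_s$. Let $\mathfrak g\subset\End(V)$ be the Lie algebra of $\bG_s$, and let $\tau\in T$ span its top exterior power. The rational line $\Q\tau$ is stable under $\bG_s$. So $\tau$ is an eigenvector of $h_s$, and for some $p$ it belongs to
\[
H:=T\cap I_s^{p,p}=T\cap W_{2p}\cap F^p_s .
\]
By hypothesis $H$ is stable under monodromy. It injects into the rational classes of type $(p,p)$ in $\operatorname{gr}^W_{2p}T$, on which the polarization is definite. Monodromy thus preserves a lattice and a definite form on $H$, so it acts on $H$ through a finite group. The theorem of the fixed part, applied on a finite \'etale cover of $S$, now gives $\tau\in I^{p,p}_u$ for all $u\in\widetilde S$.

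Every $h_u$ therefore takes values in the stabilizer $\mathbf N$ of the line $\Q\tau$. This is the stabilizer of $\mathfrak g$, that is, the normalizer of the connected group $\bG_s$. Choose a representation $\rho$ of $\mathbf N$ with kernel $\bG_s$. The dimension of the space of invariants of $\rho\circ h_u$ is the average of its character over the compact torus $|\alpha|=|\beta|=1$. It is continuous in $u$, hence constant. Since $\rho\circ h_s$ is trivial, so is every $\rho\circ h_u$. Thus $\bG_u\subset\bG_s$ for all $u$, which means that $\bG_s=\bG$.
\end{proof}

\section{Algebraic Hodge generic points}\label{sec:proof}

\subsection{General setting}

We return to $f:X\to S$ and $\V=R^jf_*\Q$. To prove Theorem \ref{main} we may enlarge $K$ by a finite extension, treat the components of $S$ separately, and remove a proper closed subset. So we assume that $\sqrt{-1}\in K$, which makes $K$ dense in $\C$, and that $S$ is smooth and geometrically connected of dimension $\ell\geq1$. (For $\ell=0$ there is nothing to prove.)

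After shrinking $S$, the following standard facts hold. They are all that we use about $f$.
\begin{itemize}
\item $\V$ is a variation in the sense of \S\ref{MT}; see \cite{SZ,Sai}.
\item Its flat bundle and Hodge filtration are algebraic and defined over $\Qbar$, and the connection is geometric.
\end{itemize}
For the second fact, one applies Deligne's construction \cite{Del} to the generic fibre and spreads it out. Logarithmic de Rham cohomology gives the algebraic model. The weight spectral sequence exhibits its graded pieces as subquotients of Gauss--Manin connections of smooth projective families.

By Noether normalization and a further shrinking, there is a finite \'etale $K$-morphism $\pi:S\to U$, where $U\subset\mathbb{A}^\ell$ is the complement of a hypersurface. Let $\T$ be as in Lemma \ref{criterion} and put $\E=\pi_*\T$. Its fibre at $y\in U(\C)$ is $\bigoplus_{\pi(s)=y}\T_s$, with the direct sum Hodge filtration. The associated connection $\mathcal E$ on $U$ is geometric, and the $F^p$ are algebraic subbundles of it.

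\subsection{Proof of Theorem \ref{main}}\label{endproof}

Let $O\subset S(\C)$ be a non-empty analytic open set. We find in $O$ a Hodge generic point of degree at most $\deg\pi$ over $K$.

By Zariski's theorem on general line sections \cite{HL}, for $(a,b)$ in a dense Zariski open subset of $\mathbb{A}^\ell\times\mathbb{A}^\ell$ the curve
\[
C=\{z\in\mathbb{A}^1: a+zb\in U\}
\]
has fundamental group surjecting onto that of $U$. Since $\pi(O)$ is open and $K$ is dense in $\C$, we can choose such a pair over $K$ with $a\in\pi(O)$. In particular $0\in C$. Put $y_t=a+b/t$.

Restrict $\E$ to $C$ and let $v_1,\dots,v_n$ be a basis of its rational flat sections near $z=0$. As $C$ is affine, each of the finitely many subbundles $F^p$ is the common kernel of finitely many algebraic sections $\lambda$ of $\mathcal E^\vee$ on $C$. For each of these $\lambda$, the functions $\lambda(v_1),\dots,\lambda(v_n)$ lie in $\cG_\C$ by Theorem \ref{andre}. A finite intersection of sets of density one has density one. So we can choose a large integer $t$, with $y_t\in\pi(O)$, at which Theorem \ref{lifting} holds for all these tuples.

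Let $v=\sum_jc_jv_j$, with $c_j\in\Q$, lie in $F^p$ at $y_t$. Let $\lambda$ be one of the equations of $F^p$. Then $\sum_jc_j\lambda(v_j)$ vanishes at $z=1/t$, so there are polynomials $P_j$ with $P_j(t)=c_j$ and
\[
\sum_jP_j(1/z)\,\lambda(v_j)=0\quad\text{identically}.
\]
Continue this identity along a loop $\gamma$ in $C$ based at $z=1/t$. The $P_j(1/z)$ and $\lambda$ are single-valued, while $v_j$ becomes $\gamma v_j$. Evaluating at $z=1/t$ shows that $\lambda(\gamma v)$ vanishes there. This holds for every equation $\lambda$ of $F^p$, so $\gamma v$ lies in $F^p$ at $y_t$.

Hence $\E_{y_t}\cap F^p_{y_t}$ is stable under $\pi_1(C,1/t)$, and so under $\pi_1(U,y_t)$, for every $p$. Choose $s\in O$ above $y_t$. The subgroup $\pi_1(S,s)\subset\pi_1(U,y_t)$ preserves the summand $\T_s$ of $\E_{y_t}$ and acts on it by the monodromy of $\T$. It therefore preserves each $\T_s\cap F^p_s$, and $s$ is Hodge generic by Lemma \ref{criterion}. Finally $y_t\in U(K)$, so $s$ is algebraic of degree at most $\deg\pi$ over $K$. \qed

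\appendix
\section{Integer points near a singularity}\label{app}

The count of \S\ref{count} tolerates any loss that is polynomial in $N$. This lets us allow a singularity at $x=\infty$. Let $\mathcal N$ be the $\C$-span of the functions $x^\alpha(\log x)^kg$ of large real $x$, where $\alpha\in\Q$, $k\in\Z_{\geq0}$ and $g\in\cG$.

\begin{thm}\label{loglifting}
Theorem \ref{lifting} holds for $\phi_1,\dots,\phi_n\in\mathcal N$.
\end{thm}

\begin{proof}
Let $e$ be a common denominator of the exponents $\alpha$ in the $\phi_j$, and let $b$ bound the powers of $\log x$. Let $\mathcal R$ be the $\Q(x)$-span of $\cG$. Write $\Lambda_q$ for the $\Q(x)$-span of the monomials $x^{i/e}(\log x)^k$ with $0\leq i<e$ and $0\leq k\leq q$. These monomials are linearly independent over the germs meromorphic at $\infty$.

Choose $\Omega$ and a finite-dimensional $\Q(x)$-subspace $M_0\subset\mathcal R$, stable under $d/dx$, such that every $\phi_j$ lies in $\Omega M$, where $M=\Lambda_bM_0$. Let $g_1,\dots,g_m$ be a basis of $M$. These functions are independent over $\C(x)$, solve a differential system over $\Q(x)$, and have branches of moderate growth. So the proof of Lemma \ref{shift} applies to them. In \S\ref{count} only \eqref{lower} needs a substitute.

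Let $Y$ be the $\Q(x)$-span of the products \eqref{products}; it has dimension $m^N$. The ring $\mathcal R[x^{1/e},\log x]$ is graded by the exponent of $x$ modulo $\Z$ and carries the derivation $\partial=\partial/\partial(\log x)$. Integer translations preserve the ring and its grading and commute with $\partial$, because $(1+a/x)^{1/e}$ and $\log(1+a/x)$ lie in $\cG$. Since $M$ is graded and $\partial$-stable, so is $Y$.

Let $Y_0\subset\mathcal R$ be spanned by the coefficients of the monomials in the elements of $Y$. Then
\[
Y\subset\Lambda_{Nb}Y_0\qquad\text{and}\qquad Y_0\subset\Lambda_{Nb}Y .
\]
The second inclusion follows from the grading and Taylor's formula, which is used in the same way in \cite[Lem.~4.4]{BBU}: the coefficient of $(\log x)^k$ in $y$ is $\sum_l\frac{(-\log x)^l}{k!\,l!}\partial^{k+l}y$.

Put $\kappa=\dim\Lambda_{Nb}=e(Nb+1)$. The first inclusion gives $\dim Y_0\geq m^N/\kappa$. Clearing denominators, choose a basis of $Y_0$ in $\cG$. By Theorem \ref{indep}, its values at a large integer $t$ are independent over $\Q$. By the second inclusion they lie in a sum of $\kappa$ scalar multiples of $L_{t+a_1}\cdots L_{t+a_N}$. Thus
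\[
\dim_\Q L_{t+a_1}\cdots L_{t+a_N}\geq m^N/\kappa^2\qquad\text{for all large } t .
\]
Now choose $N$ with $e^2(Nb+1)^2(N+1)^r(m-1)^N<m^N$ and conclude as before.
\end{proof}

\begin{cor}
Each of the following holds for a density one set of $t\in\N$.
\begin{enumerate}
\item In Theorem \ref{main}, if $S$ is open in the $x$-line, the point $x=t$ is Hodge generic.
\item Given a matrix $\mathbf P$ with entries in $\mathcal N$, a number field $K\subset\C$ and $\delta\geq1$, every polynomial relation over $K$ of degree at most $\delta$ among the entries of $\mathbf P(t)$ is the specialization of a relation over $K[x]$ among the entries of $\mathbf P$.
\end{enumerate}
\end{cor}

\begin{proof}
Operators of geometric origin are $G$-operators \cite[Ch.~V, Appendix]{And89}, and the solutions of a $G$-operator at $\infty$ lie in $\mathcal N$ \cite[\S3]{And00}. So (1) follows by running \S\ref{endproof} with $C=U=S$, using flat sections along the large real axis and Theorem \ref{loglifting}. For (2), apply Theorem \ref{loglifting} to the products of a $\Q$-basis of $K$ with the monomials of degree at most $\delta$ in the entries of $\mathbf P$.
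\end{proof}

Part (1) is the density one statement of \cite[Thm.~6.6]{BBU}, and part (2) implies \cite[Thm.~4.2(1)]{BBU}.

\begin{thebibliography}{99}

\bibitem{And89} Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{And92} Y.~Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, \emph{Compositio Math.} 82 (1992), 1--24.

\bibitem{And96} Y.~Andr\'e, Pour une th\'eorie inconditionnelle des motifs, \emph{Publ. Math. IH\'ES} 83 (1996), 5--49.

\bibitem{And00} Y.~Andr\'e, S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de puret\'e et de dualit\'e, \emph{Ann. of Math.} 151 (2000), 705--740.

\bibitem{BBU} G.~Baldi, G.~Binyamini and D.~Urbanik, Algebraic Hodge generic points are dense, arXiv:2606.08882 (2026).

\bibitem{Beu} F.~Beukers, A refined version of the Siegel--Shidlovskii theorem, \emph{Ann. of Math.} 163 (2006), 369--379.

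\bibitem{Bom} E.~Bombieri, On $G$-functions, in \emph{Recent progress in analytic number theory}, Vol.~2, Academic Press, 1981, 1--67.

\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$, arXiv:2408.15403 (2024).

\bibitem{CC} D.~V.~Chudnovsky and G.~V.~Chudnovsky, Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions, in \emph{Number theory}, Lecture Notes in Math. 1135, Springer, 1985, 9--51.

\bibitem{DZ} P.~D\`ebes and U.~Zannier, Hilbert's irreducibility theorem and $G$-functions, \emph{Math. Ann.} 309 (1997), 491--503.

\bibitem{Del} P.~Deligne, Th\'eorie de Hodge, III, \emph{Publ. Math. IH\'ES} 44 (1974), 5--77.

\bibitem{Gal} A.~I.~Galochkin, Estimates from below of polynomials in the values of analytic functions of a certain class, \emph{Math. USSR Sb.} 24 (1974), 385--407.

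\bibitem{HL} H.~A.~Hamm and L\^e D\~ung Tr\'ang, Un th\'eor\`eme de Zariski du type de Lefschetz, \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 317--355.

\bibitem{Pea} G.~Pearlstein, Variations of mixed Hodge structure, Higgs fields, and quantum cohomology, \emph{Manuscripta Math.} 102 (2000), 269--310.

\bibitem{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem{Sai} M.~Saito, Mixed Hodge modules, \emph{Publ. Res. Inst. Math. Sci.} 26 (1990), 221--333.

\bibitem{SZ} J.~Steenbrink and S.~Zucker, Variation of mixed Hodge structure, I, \emph{Invent. Math.} 80 (1985), 489--542.

\bibitem{Ter} T.~Terasoma, Complete intersections with middle Picard number 1 defined over $\Q$, \emph{Math. Z.} 189 (1985), 289--296.

\bibitem{Voi} C.~Voisin, Hodge loci, in \emph{Handbook of moduli}, Vol.~III, International Press, 2013, 507--546.

\end{thebibliography}

\end{document}
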